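\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb{CP}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A converse to log-concavity]
{A converse to the log-concavity of Duistermaat-Heckman measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every polynomial that is strictly log-concave on a Delzant polytope is
the Duistermaat-Heckman function of a torus action on a compact
K\"ahler manifold. The same construction shows that every strictly
Lorentzian polynomial, multiplied by a high power of the sum of its
variables, is the volume polynomial of a collection of convex
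polytopes. In one variable we determine, in each dimension, all the
functions that are obtained by slicing a convex polytope.
\end{abstract}
\maketitle

\section{Introduction}

Consider an effective Hamiltonian action of an $r$-dimensional torus
on a compact connected symplectic manifold $(M,\omega)$. Its moment map
sends the symplectic volume to a measure on $\R^r$. The density of this
measure is the {\bf Duistermaat-Heckman function}. It is supported on a
convex polytope, and it is piecewise polynomial \cite{DH}.

Toric manifolds correspond to {\bf Delzant polytopes}: those for which
the primitive normals to the facets through each vertex form a lattice
basis \cite{De}. For a subtorus acting on a toric manifold, the
Duistermaat-Heckman function is the {\bf slice function} of the
polytope $P\subset\R^r\times\R^m$, namely,
$x\mapsto\vol_m\{p:(x,p)\in P\}$. Slice functions are log-concave, by
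the Brunn-Minkowski inequality.

Okounkov \cite{O} proved log-concavity for actions on projective
varieties, and Graham \cite{Gr} for K\"ahler manifolds. Karshon
\cite{K} showed that it can fail on other symplectic manifolds; see
\cite{L,CK} for later examples and positive results. So log-concavity
is an obstruction to an invariant K\"ahler structure. One would like to
know whether the Duistermaat-Heckman function carries any other
obstruction. We show that, when the dimension is left free, there is
none for strictly log-concave polynomials.

We say that $f$ is {\bf strictly log-concave} on a convex polytope
$\Delta$ if $f$ is positive and $\log f$ has negative definite Hessian
at every point of $\Delta$, including the boundary. Convex polytopes
$P_x\subset\R^n$, $x\in\Delta$, form an {\bf affine family} if their
support functions depend affinely on $x$, that is, if
$P_{(1-t)x+tx'}=(1-t)P_x+tP_{x'}$. The volume of a class $\alpha$ on a
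compact complex $n$-fold is $\vol\alpha=\int\alpha^n/n!$.

\begin{theorem}\label{main}
Let $f$ be a real polynomial that is strictly log-concave on a convex
polytope $\Delta\subset\R^r$.
\begin{enumerate}
\item[(a)] There are a projective manifold $X$ and an affine map
$x\mapsto\omega_x$ from $\R^r$ to the real N\'eron-Severi space of $X$,
with integral linear part, such that $\omega_x$ is ample and
$\vol\omega_x=f(x)$ for all $x\in\Delta$.
\item[(b)] There is an affine family of convex polytopes with
$\vol P_x=f(x)$ for all $x\in\Delta$.
\item[(c)] If $\Delta$ is Delzant, the function that equals $f$ on
$\Delta$ and zero elsewhere is the Duistermaat-Heckman function of a
holomorphic Hamiltonian torus action on a compact K\"ahler manifold.
\end{enumerate}
\end{theorem}

Together with the Hodge index theorem, this characterizes the volume
functions of K\"ahler classes.

\begin{corollary}\label{iff}
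A polynomial $f$ is the volume function of an affine family of
K\"ahler classes, parametrized by $\Delta$, on some compact connected
complex manifold if and only if $f=\bar f\circ\pi$, where $\pi$ is a
linear surjection and $\bar f$ is strictly log-concave on
$\pi(\Delta)$.
\end{corollary}

When $\Delta$ is a simplex we meet the problem of describing the
polynomials $\vol(x_0K_0+\dots+x_rK_r)$, where the $K_i$ are convex
bodies or nef divisors. For $r=1$ this was solved by Shephard \cite{Sh}
and Huh \cite{Hu1}; for quadratic polynomials see \cite{HHMWW}. Volume
polynomials are Lorentzian \cite{BH}, and Gurvits \cite{Gu} conjectured
the converse in three variables. The converse is false, both for convex
bodies and for divisors \cite{BH,Hu2}: there are further inequalities.
It becomes true after stabilization, in any degree and any number of
variables. The statement resembles P\'olya's theorem on positive forms.

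\begin{corollary}\label{lorentz}
Let $h(x_0,\dots,x_r)$ be strictly Lorentzian, that is, an interior
point of the set of Lorentzian polynomials of its degree. For every
sufficiently large $N$ there are convex polytopes $K_0,\dots,K_r$ such
that
$$\vol(x_0K_0+\dots+x_rK_r)=(x_0+\dots+x_r)^N\,h(x)
\qquad\text{for } x_i\ge0 .$$
\end{corollary}

Duistermaat-Heckman functions usually have walls. The next two theorems
allow them.

\begin{theorem}\label{spline}
Let $f$ be piecewise polynomial and of class $C^{2r+1}$ on a
neighborhood of a convex polytope $\Delta\subset\R^r$, and strictly
log-concave on $\Delta$. Then $f|_\Delta$ is the slice function of a
convex polytope.
\end{theorem}

\begin{theorem}\label{circle}
Let $m\ge1$. A function $f$ on $[a,b]$, positive on $(a,b)$, is the
slice function of a convex polytope in $\R\times\R^m$ if and only if it
is continuous, it is piecewise polynomial of degree at most $m$, and
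$f^{1/m}$ is concave.
\end{theorem}

For a circle action on a compact K\"ahler manifold of complex dimension
$m+1$, these conditions follow from \cite{DH} and from the argument of
\cite{Gr}. So its Duistermaat-Heckman function is always the slice
function of a polytope of dimension $m+1$.

It is classical that log-concave functions can be \emph{approximated}
by slice functions. Also, K\"uronya, Lozovanu and Maclean \cite{KLM}
obtained essentially arbitrary log-concave volume functions from linear
series that need not be finitely generated. Our theorems give exact
equality, with a single manifold or polytope. We first show that the
realizable polynomials contain a set that is open in a $C^k$ norm, with
no bound on the degree. We then use this set to remove the error of an
approximation. Our building blocks are toric degenerations as in
\cite{Do}, and adding them over a curve is familiar from complexity one
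torus actions \cite{IS}. Theorem \ref{circle} is proved by gluing the
examples of Shephard and Huh.

We do not control the dimension in Theorems \ref{main} and
\ref{spline}. For $r\ge2$ we do not treat functions that vanish on the
boundary or have walls of low smoothness. The polytopes in Theorems
\ref{spline} and \ref{circle} need not be Delzant.

Polytopes that serve as domains have non-empty interior. A piecewise
polynomial function has finitely many polyhedral pieces. We omit powers
of $2\pi$.

\section{Building blocks}

Call a function on a convex polytope $Z\subset\R^d$ {\bf realizable} if
it satisfies (a) and (b) of Theorem \ref{main}, with $Z$ in place of
$\Delta$. Products of realizable functions are realizable. So are
positive constants, by means of $\PP^1$ and of a segment. Hence we may
ignore constant factors, and in (a) it is enough that the linear part
be rational. In particular, an affine function that is positive on $Z$
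and has rational linear part is realizable.

For $j=1,\dots,k$, choose integers $1\le i_j\le n_j$, a number
$\rho_j>0$, and an affine function $\ell_j$ on $\R^d$ with rational
linear part. Let $K_j$ be the simplex in $\R^{n_j}$ on which the
coordinates are non-negative and have sum at most $\rho_j$. Let $t_j$
be the sum of the first $i_j$ coordinates. For the uniform measure on
$K_j$, the distribution of $t_j/\rho_j$ has density proportional to
\begin{equation}\label{beta}
\tau^{i_j-1}(1-\tau)^{n_j-i_j},\qquad 0\le\tau\le1 .
\end{equation}
For $p\in K=K_1\times\dots\times K_k$ put
$$\varphi(z,p)=\max\bigl(0,\ \ell_1(z)-t_1(p),\ \dots,\
\ell_k(z)-t_k(p)\bigr),$$
and let $\beta(z)$ be the average of $\varphi(z,\cdot)$ over $K$. We
call $\beta$ a {\bf block} on $Z$ if
\begin{equation}\label{generic}
\text{the $2k+1$ numbers $0,\ \ell_j(z),\ \ell_j(z)-\rho_j$ are
distinct, for every $z\in Z$.}
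\end{equation}
The {\bf height} of the block is the maximum of $\varphi$ on
$Z\times K$. A positive rational multiple of a block is a block, and
the height scales accordingly.

\begin{lemma}\label{block}
Let $A$ be larger than the height. The polytopes
$$R_z=\{(p,s): p\in K,\ \varphi(z,p)\le s\le A\},\qquad z\in Z,$$
are Delzant, have the same normal fan, and form an affine family. In
particular, $A-\beta(z)=\vol R_z/\vol K$ is a polynomial on $Z$.
\end{lemma}

\begin{proof}
Near $s=A$ the polytope is a product, so consider a vertex $(p,s)$ with
$s=\varphi(z,p)$. Put $\ell_0=t_0=0$, and let $J$ be the set of
$j\in\{0,\dots,k\}$ with $s=\ell_j-t_j$. Let $F_j$ be the smallest face
of $K_j$ that contains the component $p_j$. Since $(p,s)$ is a vertex,
$F_j$ is a point for $j\notin J$, and $t_j$ is injective on $F_j$ for
$j\in J$. In the latter case $F_j$ is a point or an edge, and $t_j$
takes the value $\pm1$ on the primitive vector of such an edge.

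Call $j\in J$ rigid if $j=0$ or $F_j$ is a point. Some index is rigid,
for otherwise we could vary $s$. By \eqref{generic} only one is. The
equations that hold at the vertex can therefore be solved one at a
time, each with coefficient $\pm1$: first for the $p_j$ that are
vertices, then for $s$, then for the remaining $p_j$. So their normals
form a lattice basis.

This holds at every vertex and for every $z\in Z$. It follows that the
normal fan is locally constant in $z$, hence constant, and that the
vertices move affinely.
\end{proof}

\begin{lemma}\label{sum}
If $\beta_1,\dots,\beta_\nu$ are blocks on $Z$ whose heights have sum
less than one, then $1-\sum\beta_i$ is realizable.
\end{lemma}

\begin{proof}
Choose $A_i$ larger than the height of $\beta_i$, with $\sum A_i=1$.
Let $K^i$, $\varphi_i$, $R^i_z$ be the corresponding data. The polytope
$$\Bigl\{(p^1,\dots,p^\nu,s):\ p^i\in K^i,\
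\sum_i\varphi_i(z,p^i)\le s\le1\Bigr\}$$
has volume $(1-\sum\beta_i(z))\prod\vol K^i$. Its support function at
$(\xi^1,\dots,\xi^\nu,\sigma)$ is independent of $z$ if $\sigma\ge0$.
If $\sigma<0$, it is the sum of the support functions of the $R^i_z$ at
$(\xi^i,\sigma)$. So these polytopes form an affine family, which
gives (b).

For (a), let $Y_i$ be the toric manifold of $R^i_z$, with its ample
classes $\omega^i_z$. The upper facet of $R^i_z$ does not meet the
lower ones, so no cone of the fan contains vectors with $s$-components
of both signs. The $s$-component therefore defines a toric morphism
$\pi_i:Y_i\to\PP^1$. This is a submersion over $\C^*$. Its fibers are
connected, and the general one is the toric manifold of $K^i$. Hence
$$(\pi_i)_*\exp\omega^i_z=\vol K^i\cdot
\bigl(1+(A_i-\beta_i(z))\,[\mathrm{pt}]\bigr).$$

Compose the $\pi_i$ with automorphisms of $\PP^1$ so that their sets of
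critical values become disjoint. Then $\prod\pi_i$ is transverse to the
small diagonal of $(\PP^1)^\nu$. The preimage of this diagonal is a
connected projective manifold $Y$. The class $\sum\omega^i_z$ is ample
on $Y$, and its volume is
$$\int_{\PP^1}\prod_i(\pi_i)_*\exp\omega^i_z
=\Bigl(1-\sum_i\beta_i(z)\Bigr)\prod_i\vol K^i.\qedhere$$
\end{proof}

We also need the standard construction of toric bundles.

\begin{lemma}\label{bundle}
Let $Q$ be a Delzant polytope.
\begin{enumerate}
\item[(i)] A realizable function on $Q$ is the Duistermaat-Heckman
function of a holomorphic action on a compact K\"ahler manifold.
\item[(ii)] If $F$ is realizable on $\Delta\times Q$, then
$x\mapsto\int_QF(x,p)\,dp$ is realizable on $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\omega_p$, $p\in Q$, be the given classes on a projective
manifold $Y$. The linear part of $p\mapsto\omega_p$ is the Chern class
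of an algebraic principal torus bundle over $Y$. Let $X\to Y$ be the
associated bundle whose fiber is the toric manifold of $Q$. It is
projective. With the appropriate sign for the Chern class, minimal
coupling gives an equivariant class on $X$ whose reduction at $p$ is
$\omega_p$. So its Duistermaat-Heckman function is
$p\mapsto\vol\omega_p$.

The underlying class is ample on the fibers. It is also ample on the
finitely many fixed sections, which correspond to the vertices of $Q$.
Every curve in $X$ degenerates under the torus to a sum of invariant
curves, and each of these lies in a fiber or in a fixed section. So the
class is ample, by Kleiman's criterion. By averaging, it contains an
invariant K\"ahler form.

(ii) Apply (i) to $\omega_{(x,p)}$ for each $x\in\Delta$. The manifold
$X$ does not depend on $x$, and a change of $x$ adds the pullback of a
class on $Y$. This gives (a). For (b), take
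$P_x=\{(p,w):p\in Q,\ w\in P_{(x,p)}\}$. The support function of
$P_{(x,p)}$ at a given vector is a linear function of $x$ plus an
affine function of $p$. Maximizing over $p$, we see that the support
function of $P_x$ is affine in $x$.
\end{proof}

\section{An open set of realizable polynomials}

The essential feature of the next proposition is that its constants do
not depend on the degree of $g$.

\begin{proposition}\label{open}
Let the convex polytope $Z\subset\R^d$ lie in the interior of a
rational convex polytope $Z'$. There are an integer $k$, a polynomial
$q$, and numbers $\epsilon_0,\delta_0>0$ with the following property.
If $g$ is a real polynomial with $\|g\|_{C^{k+1}(Z')}<\delta_0$, and
$\epsilon\in(0,\epsilon_0)$ is rational, then $1+\epsilon(q+g)$ is
realizable on $Z$.
\end{proposition}

\begin{proof}
Let $u_1\ge0,\dots,u_k\ge0$ be rational affine inequalities for the
facets of $Z'$, scaled so that $u_j<1$ on $Z'$. Then $u:\R^d\to\R^k$ is
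injective, and $Z'$ is the preimage of the cube $\square=[0,1]^k$.
Choose a rational $\delta>0$ with $u(Z)\subset[3\delta,1-3\delta]^k$,
and an integer $B>1/\delta$. The values
$0,\delta,2\delta,1-2\delta,1-\delta,1$ of the coordinates cut
$\square$ into boxes.

\smallskip
\emph{A fundamental solution.} On $\R^k$ put
$$c(w)=\max(0,Bw_1,B^2w_2,\dots,B^kw_k),\qquad
D=(-1)^{k+1}\partial_1\cdots\partial_k\sum_jB^{-j}\partial_j .$$
The function $\sum B^{-j}\partial_jc$ is zero on the negative orthant
and one elsewhere. So $Dc$ is the Dirac measure at the origin. Hence
\begin{equation}\label{fund}
c*DG=G
\end{equation}
for every compactly supported function $G$ of class $C^{k+1}$.

Let $\prod[a_j,b_j]$ be one of our boxes, or $\square$ itself. Let
$\psi$ be a product of densities \eqref{beta}, rescaled to this box,
with rational total mass $\gamma>0$. Then $(c*\psi)(u(z))$ is a block
on $Z$, with
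$$\ell_j=\gamma B^j(u_j-a_j),\qquad\rho_j=\gamma B^j(b_j-a_j).$$
Indeed, on $Z$ both $|\ell_j|$ and $|\ell_j-\rho_j|$ lie in the
interval $[\gamma\delta B^j,\gamma B^j]$. These intervals are disjoint,
so \eqref{generic} holds. The height of this block is at most
$\gamma B^k$. In particular, by Lemma \ref{block}, the function
$-(c*1_\square)(u(z))$ agrees on $Z$ with a polynomial. We take this
polynomial to be $q$.

\smallskip
\emph{Rational coefficients.} Suppose that $g$ has rational
coefficients. We extend it from $u(Z)$ to $\R^k$. Fix the following,
independently of $g$:
\begin{itemize}
\item a function $\chi$ of class $C^{k+1}$ that is a rational
polynomial on each box, equals one on $[2\delta,1-2\delta]^k$, and
vanishes outside $[\delta,1-\delta]^k$;
\item a rational affine left inverse $\pi:\R^k\to\R^d$ of $u$;
\item a smooth function $\theta$ on $\R^k$ with $\theta(0)=1$ and with
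support in $(-\delta,\delta)^k$.
\end{itemize}
Consider
\begin{equation}\label{lift}
G(w)=\chi(w)\;\theta\bigl(w-u(\pi w)\bigr)\;g(\pi w).
\end{equation}
On the support of the product of the first two factors we have
$u(\pi w)\in\square$, that is, $\pi w\in Z'$. So
$\sup|DG|\le C\|g\|_{C^{k+1}(Z')}$, with $C$ independent of $g$. Put
$\delta_0=1/C$. Then $\sup|DG|<1$.

Now replace $\theta$ in \eqref{lift} by a rational polynomial that
equals one at the origin. Take it so close to $\theta$, in the
$C^{k+1}$ norm on a large ball, that $\sup|DG|<1$ still holds. This
choice depends on $g$. The new function $G$ is a rational polynomial on
each box, and $G(u(z))=g(z)$ on $Z$. By \eqref{fund},
\begin{equation}\label{conv}
q(z)+g(z)=-\bigl(c*(1_\square-DG)\bigr)(u(z)),\qquad z\in Z .
\end{equation}

The density $1_\square-DG$ has total mass one. On each closed box it is
a strictly positive rational polynomial. Such a polynomial has positive
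Bernstein coefficients in every sufficiently large degree. In other
words, it is a positive rational combination of products of densities
\eqref{beta}. So \eqref{conv} shows that $-(q+g)$ is a sum of blocks of
total height at most $B^k$.

\smallskip
\emph{Real coefficients.} Let $e\ge\max(1,\deg g)$. Choose rational
affine functions $\lambda_1,\dots,\lambda_\nu$, with values in $(0,1)$
on $Z$, whose $e$-th powers form a basis of the space $V$ of
polynomials of degree at most $e$. For rational $\eta>0$, the map
$$\R^\nu\to V,\qquad
a\mapsto\eta\sum_i\bigl((\lambda_i+a_i)^{e+1}-\lambda_i^{e+1}\bigr)$$
is a local diffeomorphism at $a=0$. So there are arbitrarily small $a$
for which
$$g'=g+\eta\sum_i(\lambda_i+a_i)^{e+1}$$
has rational coefficients. Each term $\eta(\lambda_i+a_i)^{e+1}$ is a
block with a single simplex: take $i_1=n_1=e$, $\rho_1=\eta(e+1)$ and
$\ell_1=\rho_1(\lambda_i+a_i)$. If $\eta$ is small, these blocks have
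total height at most one, and $\|g'\|_{C^{k+1}(Z')}<\delta_0$.

Applying the previous step to $g'$, we find that $-(q+g)$ is a sum of
blocks of total height at most $B^k+1$. Lemma \ref{sum} finishes the
proof, with $\epsilon_0=1/(B^k+1)$.
\end{proof}

\section{The construction}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bundle}(i), it is enough to show that $f$ is realizable
on $\Delta$. Choose rational convex polytopes
$\Delta_1,\Delta_2,\Delta_3$ such that each of
$\Delta,\Delta_1,\Delta_2$ lies in the interior of the next, and such
that $f$ is strictly log-concave on $\Delta_2$. Apply Proposition
\ref{open} to
$$Z=\Delta\times\Delta_2,\qquad Z'=\Delta_1\times\Delta_3,$$
with coordinates $(x,y)$. We get $k$, $q$, $\epsilon_0$ and $\delta_0$.
Fix a rational $\epsilon\in(0,\epsilon_0)$ so small that
$$\tilde f(y)=\frac{f(y)}{1+\epsilon q(y,y)}$$
is positive and log-concave on $\Delta_2$.

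\smallskip
\emph{Approximation.} Take $L$ larger than the diameter of $\Delta_2$.
Landau's kernel is the polynomial
$$\kappa_N(w)=C_N\prod_{i=1}^r(L+w_i)^N(L-w_i)^N,$$
normalized to have integral one over $[-L,L]^r$. The function
$\kappa_N(x-y)$ is a product of positive affine functions on $Z$, so it
is realizable there.

If $F\in C^{k+1}(\Delta_2)$, then
$\int_{\Delta_2}\kappa_N(x-y)F(y)\,dy$ tends to $F$ in
$C^{k+1}(\Delta_1)$ as $N\to\infty$. To see this, split $F$ into a part
with compact support in the interior of $\Delta_2$ and a part that
vanishes near $\Delta_1$. For the first part, move the derivatives onto
$F$. For the second, note that every derivative of $\kappa_N$ tends to
zero uniformly on compact subsets of $[-L,L]^r\setminus\{0\}$.

For large $m$, the set
$$\bigl\{(y,p)\in\Delta_2\times\R^m:\
0\le p_i\le1+\tfrac1m\log\tilde f(y)\text{ for all }i\bigr\}$$
is a convex body, and the volumes of its slices tend uniformly to
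$\tilde f$ as $m\to\infty$. A convex body can be approximated from
inside by Delzant polytopes. So the measure $\tilde f\,dy$ on
$\Delta_2$ is a weak limit of measures $\mu$, each of which is the
projection of Lebesgue measure on a Delzant polytope
$Q\subset\Delta_2\times\R^m$.

For such a $\mu$, consider the polynomials
$$v(x)=\int\kappa_N(x-y)\,d\mu(y),\qquad
f_0(x)=\int\kappa_N(x-y)\bigl(1+\epsilon q(x,y)\bigr)\,d\mu(y).$$
For fixed $N$, their coefficients depend continuously on $\mu$. By
choosing first $N$ and then $Q$, we can make $v$ as close as we like to
$\tilde f$, and $f_0$ as close as we like to $f$, in
$C^{k+1}(\Delta_1)$. Put $E=(f-f_0)/\epsilon$. We fix $N$ and $Q$ such
that $v>0$ on $\Delta_1$ and
\begin{equation}\label{small}
\|E/v\|_{C^{k+1}(\Delta_1)}<\delta_0 .
\end{equation}

\smallskip
\emph{Removing the error.} We would like to take $g=E/v$ in Proposition
\ref{open}, but this is not a polynomial. The variable $y$ lets us
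repair that.

Regard $\kappa_N(x-y)$ as a polynomial in $y$. Its coefficient of
$(y_1\cdots y_r)^{2N}$ is a non-zero constant, independent of $x$. The
inner product of $L^2(\mu)$ is positive definite on polynomials of
degree at most $2rN$, so it represents the functional that extracts
this coefficient. Hence there is a polynomial $b(y)$ such that
\begin{equation}\label{one}
\int\kappa_N(x-y)\,b(y)\,d\mu(y)=1\qquad\text{for all }x .
\end{equation}
For a polynomial $H(x)$, put
\begin{equation}\label{g}
g(x,y)=H(x)+\bigl(E(x)-H(x)v(x)\bigr)\,b(y).
\end{equation}
By \eqref{one}, $\int\kappa_N(x-y)g(x,y)\,d\mu(y)=E(x)$. So, whatever
$H$ is, we have the identity
\begin{equation}\label{exact}
f(x)=\int_Q\kappa_N(x-y)\,
\Bigl(1+\epsilon\bigl(q(x,y)+g(x,y)\bigr)\Bigr)\,dy\,dp .
\end{equation}

Let $H$ tend to $E/v$ in $C^{k+1}(\Delta_1)$. Since $v$ and $b$ are
fixed, the second term of \eqref{g} tends to zero in $C^{k+1}(Z')$. By
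\eqref{small}, we can thus choose $H$ so that
$\|g\|_{C^{k+1}(Z')}<\delta_0$. By Proposition \ref{open}, the
integrand of \eqref{exact} is then realizable on $Z$, and hence on
$\Delta\times Q$. By Lemma \ref{bundle}(ii), $f$ is realizable on
$\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
For sufficiency, apply Theorem \ref{main}(a) to $\bar f$. Conversely,
let $\omega$ be a K\"ahler class on an $n$-fold, and write a real
$(1,1)$-class as $\alpha=a\omega+\alpha_0$ with $\alpha_0$ primitive.
Then
$$\frac{d^2}{dt^2}\Big|_{t=0}\log\vol(\omega+t\alpha)
=-na^2+n(n-1)\frac{\int\alpha_0^2\,\omega^{n-2}}{\int\omega^n}.$$
By the Hodge index theorem this is negative unless $\alpha=0$. So we
can take $\pi$ to be the quotient by the kernel of the linear part of
the family.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lorentz}]
The case of degree at most one is clear. In higher degree, the Hessian
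of a strictly Lorentzian polynomial has signature $(1,r)$ on the open
positive orthant \cite{BH}. The same holds at the non-zero points of
the closed orthant, because $h$ stays strictly Lorentzian under small
linear changes of variables. By Euler's identity, $\log h$ has negative
definite Hessian at these points.

Apply Theorem \ref{main}(b) on the simplex $\sum x_i=1$, $x_i\ge0$. Let
$K_i$ be the polytope at the $i$-th vertex. The formula follows by
homogeneity. Multiplying all the $K_i$ by a unit segment increases $N$
by one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spline}]
We use a variant of Proposition \ref{open}, in which $g$ is piecewise
polynomial and $k=d=2r$. Let $u$ be a rational affine isomorphism with
$u(Z')\subset[\delta,1-\delta]^k$. Define $B$, $c$, $D$ and the
polynomial $q$ as before. Fix a piecewise polynomial cutoff $\chi$ of
class $C^{k+1}$ that equals one on $Z$ and is supported in $Z'$.

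Let $g$ be piecewise polynomial and sufficiently small in
$C^{k+1}(Z')$, and put $G=(\chi g)\circ u^{-1}$. Then \eqref{conv}
holds, and $1_\square-DG$ is a strictly positive polynomial on each
simplex of some triangulation of $\square$. By P\'olya's theorem, on
each simplex it is a positive combination of monomials in the
barycentric coordinates. Such a monomial is, up to a constant, the
density of an affine image of the uniform measure on a simplex.

So there are simplices $K^i$, affine maps $t^i:K^i\to\square$, and
weights $\gamma_i>0$ with sum one, such that for $z\in Z$ and
$\epsilon<B^{-k}$, the number $1+\epsilon(q+g)(z)$ is a constant times
the volume of
$$\Bigl\{(p^1,\dots,p^\nu,s):\ p^i\in K^i,\
\epsilon\sum_i\gamma_i\,c\bigl(u(z)-t^i(p^i)\bigr)\le s\le1\Bigr\}.$$
Since $c$ is convex and piecewise linear, these sets are the slices of
one convex polytope over $Z$.

Now repeat the proof of Theorem \ref{main}. It uses $k+1=2r+1$
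derivatives of $f$. The functions $v$, $f_0$, $b$ and $H$ are still
polynomials, so \eqref{g} is piecewise polynomial. The integrand of
\eqref{exact} is a product of slice functions, hence a slice function.
So is its integral over $Q$.
\end{proof}

\section{One variable}

\begin{proof}[Proof of Theorem \ref{circle}]
The conditions are necessary, by the theorems of Minkowski and Brunn.
Assume that they hold.

If $f$ is a polynomial between $x$ and $x'$, write
$$f\bigl((1-t)x+tx'\bigr)=\sum_{j=0}^m\binom mjc_j\,t^j(1-t)^{m-j}.$$
Call the interval {\bf good} if the sequence $c_j$ is non-negative,
log-concave, and has no zeros between non-zero terms. We claim that
every $x<b$ is the left end of a good interval $[x,x+\epsilon]$ for all
small $\epsilon$. By symmetry the same will hold on the other side.

Suppose that $f$ vanishes at $x$, to order $k\ge1$. Then $c_j=0$ for
$j<k$, and $c_j=C\epsilon^k\bigl(\binom jk+O(\epsilon)\bigr)$ for
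$j\ge k$, with $C>0$. The sequence $\binom jk$, $j\ge k$, is strictly
log-concave, so the claim holds.

Otherwise, normalize $f(x)=1$. For small $w\ge0$ write
$$f(x+w)=\sum_{i=0}^m\binom mi b_i\,w^i(1+\alpha w)^{m-i},
\qquad b_0=1,\quad b_1=0,$$
where $m\alpha$ is the right derivative of $f$ at $x$. Then
$$c_j=(1+\alpha\epsilon)^jd_j,\qquad
d_j=\sum_i\binom jib_i\,\eta^i,\qquad
\eta=\frac{\epsilon}{1+\alpha\epsilon}.$$
If $b_i=0$ for all $i\ge1$, the sequence $c_j$ is geometric. If not,
let $k\ge2$ be the first positive index with $b_k\ne0$. Concavity of
$f^{1/m}$ gives $f(x+w)\le(1+\alpha w)^m$, so $b_k<0$. The second
difference
$$d_{j+2}-2d_{j+1}+d_j=\sum_{i\ge k}\binom j{i-2}b_i\,\eta^i$$
vanishes for $j<k-2$, and it is negative for $j\ge k-2$ and small
$\eta$. So $d_j$ is positive and concave, and $c_j$ is log-concave.
This proves the claim.

By compactness there is a subdivision $a=x_0<x_1<\dots<x_\nu=b$ into
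good intervals, with $\nu\ge2$. We use the following formula
\cite{Sh,Hu1}. Let $S=\conv(0,\sigma_1e_1,\dots,\sigma_me_m)$ with all
$\sigma_j>0$, and let $\lambda_1\ge\dots\ge\lambda_m\ge0$. Then
\begin{equation}\label{shephard}
\vol\bigl((1-t)S+t\diag(\lambda)S\bigr)
=\vol S\,\sum_{j=0}^m\binom mj\lambda_1\cdots\lambda_j\,
t^j(1-t)^{m-j}.
\end{equation}

Choose such a simplex $S_1$ of volume $f(x_1)$. Define simplices $S_i$
by moving away from $x_1$ in both directions. To cross an interval,
read its coefficients $c_j$ in the direction of motion, and apply
$\diag(\lambda)$ with $\lambda_j=c_j/c_{j-1}$, or $\lambda_j=0$ if
$c_j=0$. The $\lambda_j$ are non-increasing because the interval is
good. For $x=(1-t)x_i+tx_{i+1}$ put $P_x=(1-t)S_i+tS_{i+1}$. By
\eqref{shephard}, $\vol P_x=f(x)$.

It remains to show that $P=\{(x,p):p\in P_x\}$ is convex; it is then
the convex hull of the simplices $\{x_i\}\times S_i$. The support
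function of $P_x$ is piecewise affine in $x$, and we must check that it
is concave at each interior point $x_i$. Put $h_-=x_i-x_{i-1}$ and
$h_+=x_{i+1}-x_i$. The condition is
\begin{equation}\label{glue}
h_+S_{i-1}+h_-S_{i+1}\subset(h_-+h_+)\,S_i .
\end{equation}

Each of $S_{i\pm1}$ is the image of $S_i$ under a diagonal matrix. Its
entries are, in some order, the ratios $c_j/c_{j-1}$ read from $x_i$
toward $x_{i\pm1}$. The largest of them is $c_1/c_0$. Hence
$$S_{i\pm1}\subset
\Bigl(1\pm\frac{h_\pm f'_\pm(x_i)}{mf(x_i)}\Bigr)S_i,$$
where $f'_\pm$ are the one-sided derivatives. Since $f^{1/m}$ is
concave, $f'_+(x_i)\le f'_-(x_i)$. Since $S_i$ contains the origin,
\eqref{glue} follows.
\end{proof}

\end{document}
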